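# A short proof of the Adolphson–Sperber theorem on exponential sums nondegenerate relative to a lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adolphson and Sperber determined the shape and degree of the $L$-function of a convenient Laurent polynomial that is nondegenerate relative to a lattice. We give a short, self-contained proof for all primes and for Newton polytopes of any dimension. The main step is to construct a basis of Dwork's space in which Frobenius is block triangular, so that its trace is a geometric series. The proof uses only Dwork's splitting function and textbook algebra. In particular, it does not assume the classical theorem on nondegenerate sums.

## 1. Introduction

### The theorem

Let $q=p^r$, let $X=\mathbb A^s\times\mathbb T^{n-s}$ over $\mathbb F_q$, and let $I=\{1,\dots,s\}$ index the affine coordinates. Let
$$f=\sum_{j\in J}a_jx^j\qquad(a_j\in\mathbb F_q^\times,\ J\subset\mathbb Z^n)$$
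be a regular function on $X$. For a nontrivial additive character $\Psi$ of $\mathbb F_q$, put
$$S_m(X,f)=\sum_{x\in X(\mathbb F_{q^m})}\Psi\big(\mathrm{Tr}_{\mathbb F_{q^m}/\mathbb F_q}f(x)\big),\qquad L(X,f;t)=\exp\sum_{m\ge1}S_m(X,f)\frac{t^m}{m}.$$

Let $\Delta$ be the convex hull of $J\cup\{0\}$, let $V$ be its linear span, and let $d=\dim V$. By a *lattice* we mean a subgroup $M$ with $J\subset M\subset\mathbb Z^n\cap V$. The main example is
$$M_J=\{u\in\mathbb Z^n: ku\in\mathbb ZJ\text{ for some }k\text{ prime to }p\}.$$
Write $\mathrm{vol}_M$ for the volume on $V$ that gives $M$ covolume $1$. When $d=0$, a point has volume $1$.

For $\ell\in M^*=\mathrm{Hom}(M,\mathbb Z)$, let $E_\ell$ be the derivation $x^u\mapsto\ell(u)x^u$, $u\in M$. For a face $\sigma$ of $\Delta$, put $f_\sigma=\sum_{j\in J\cap\sigma}a_jx^j$. We call $f$ *nondegenerate relative to $M$* if, for every nonempty face $\sigma$ with $0\notin\sigma$, the polynomials $E_\ell f_\sigma$ ($\ell\in M^*$) have no common zero in $(\overline{\mathbb F}_q^\times)^n$.

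For $A\subset I$, let $f_A$ be obtained from $f$ by setting $x_i=0$ for $i\in A$. Define $J_A,\Delta_A,V_A$ from $f_A$ as above. We call $f$ *convenient* if $\dim V_A=d-|A|$ for all $A\subset I$. Finally, put $h(t)^\delta=h(t)/h(qt)$.

**Theorem** (Adolphson–Sperber [AS09, Theorem 4.20]). *If $f$ is convenient and nondegenerate relative to $M_J$, then*
$$L(X,f;t)^{(-1)^{n-1}}=Q(t)^{\delta^{n-d}},$$
*where $Q$ is a polynomial of degree exactly*
$$\nu(f)=\sum_{A\subset I}(-1)^{|A|}\,(d-|A|)!\,\mathrm{vol}_{M_{J_A}}(\Delta_A).$$

For $s=0$ convenience is automatic, and this is [AS09, Theorem 4.10]. Along the way we also prove the lattice trace formula [AS09, Theorem 2.5].

### Previous proofs

The classical case, with lattice $\mathbb Z^n\cap V$, is due to Adolphson and Sperber [AS89]. Their proof uses Serre's Fredholm theory [Se], Monsky's lifting theorem [Mo], and Kouchnirenko's analysis of the Newton graded ring [Ko]. The last of these rests on Hochster's theorem [Ho]. The proof in [AS09] repeats this development relative to $M_J$. It also needs Kouchnirenko's count of the roots of a polynomial system and an exact sequence of Koszul complexes from [LS].

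On the torus, a monomial substitution reduces the theorem to the classical case [AS09, §1], which then carries the difficulty. Denef and Loeser [DL] proved that case using $\ell$-adic cohomology and toric compactifications, and Fu [Fu] treats it through perverse sheaves. Li's version in rigid cohomology [Li] invokes the vanishing theorem of [AS89].

### What is new

The contribution is the proof, which uses none of these results. The replacements are as follows.

| Ingredient of [AS89, AS09] | Replacement here |
|---|---|
| Hochster's theorem; Kouchnirenko's regular sequence and dimension formula | One Frobenius splitting (Lemma 1) |
| Kouchnirenko's root count, used to identify the lattices of faces | Linear independence of the $E_{\ell_i}f$ (Lemma 1) |
| Spectral argument discarding exponents outside $M$ | Orthogonality of characters (Lemma 2) |
| Koszul complexes, Monsky's lifting theorem, Fredholm determinants | A basis and a geometric series (Proposition 3) |
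| Exact sequence of Koszul complexes of faces | Dividing one restriction complex by one operator at a time (Lemma 4) |

Several ideas are borrowed, although all are proved here. The operators $\alpha$ and $D_\ell$ are Dwork's [Dw], in the form used in [AS89, AS09]. The homogenized ring of §2 is the one used by Batyrev [Ba]. The splitting adapts Hochster and Huneke's proof that $F$-regular rings are Cohen–Macaulay [HH]. Lifting a basis from the residue field is as in [Se]. Lemma 4 resembles the flabbiness arguments for sheaves on fans in [BBFK].

The inputs are Gordan's lemma, the Nullstellensatz, the long exact cohomology sequence, and the one-variable facts stated at the start of §3.

## 2. Freeness in characteristic $p$

Fix a lattice $M$ and a basis $\ell_1,\dots,\ell_d$ of $M^*$. Let $C$ be the cone over $\Delta\times\{1\}$, and let $\Lambda=C\cap(M\times\mathbb Z)$. For $v=(u,m)\in\Lambda$ write $\mathbf x^v=x^uz^m$. The ring $R=\mathbb F_q[\mathbf x^v:v\in\Lambda]$ is graded by the exponent of $z$, and it is finitely generated by Gordan's lemma. Put
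$$y_0=z,\qquad y_i=zE_{\ell_i}f\quad(1\le i\le d),\qquad Y=\mathbb F_q[y_0,\dots,y_d]\subset R.$$

**Lemma 1.** *Let $f$ be nondegenerate relative to $M$. Then the $y_i$ are algebraically independent, and $R$ is a free $Y$-module on $\rho=d!\,\mathrm{vol}_M(\Delta)$ homogeneous generators. Moreover, $M\subset M_J$.*

*Proof.* **Finiteness.** Let $\chi:R\to\overline{\mathbb F}_q$ be an $\mathbb F_q$-algebra homomorphism that kills every $y_i$. Let $\tau$ be the smallest face of $C$ containing the monoid $\Lambda'=\{v:\chi(\mathbf x^v)\ne0\}$. Adding elements of $\Lambda'$, one outside each facet of $\tau$, gives a point $v\in\Lambda'$ in the relative interior of $\tau$. If $v'\in\Lambda\cap\tau$, then $kv-v'\in\Lambda$ for large $k$, so $v'\in\Lambda'$. Thus $\Lambda'=\Lambda\cap\tau$.

Suppose $\tau\neq\{0\}$, so that $\tau$ is the cone over $\sigma\times\{1\}$ for a face $\sigma$ of $\Delta$. Since $\overline{\mathbb F}_q^\times$ is divisible, the map $v\mapsto\chi(\mathbf x^v)$ extends from $\Lambda'$ to a character $(u,m)\mapsto\xi^u\eta^m$ of $\mathbb Z^{n+1}$. Now $\chi(y_0)=0$ says that $0\notin\sigma$, and $\chi(y_i)=0$ says that $(E_{\ell_i}f_\sigma)(\xi)=0$ for $i\ge1$. This contradicts nondegeneracy.

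So $\chi$ kills all monomials of positive degree. By the Nullstellensatz, $R/(y_0,\dots,y_d)$ is finite dimensional. Choose homogeneous $\beta_1,\dots,\beta_\rho\in R$ lifting a basis of it. By induction on degree, they generate $R$ over $Y$.

**Independence.** As $m\to\infty$,
$$\dim R_m=\#(m\Delta\cap M)\sim\mathrm{vol}_M(\Delta)\,m^d.\tag{1}$$
An algebraic relation among the $y_i$ would give $\dim Y_m=O(m^{d-1})$, and hence $\dim R_m=O(m^{d-1})$. So there is no relation.

In particular, $E_\ell f=0$ only if $\ell\in pM^*$. This means that $J$ spans $M/pM$. Hence the finite group $M/\mathbb ZJ$ has order prime to $p$, and $M\subset M_J$.

**Freeness.** A maximal $Y$-linearly independent subset of the $\beta_k$ spans a free module $N$, and $cR\subset N$ for some nonzero $c\in Y$. Scale $c$ so that one of its monomials $\mathbf x^{v_0}$ has coefficient $1$. For a power $\kappa$ of $q$, define an $\mathbb F_q$-linear map on $R$ by
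$$\varphi(\mathbf x^v)=\begin{cases}\mathbf x^{(v-v_0)/\kappa}&\text{if }v-v_0\in\kappa(M\times\mathbb Z),\\0&\text{otherwise.}\end{cases}$$

The cone $C$ is defined in $V\times\mathbb R$ by finitely many inequalities $\lambda\ge0$, with $\lambda$ integral on $M\times\mathbb Z$. Take $\kappa$ larger than every $\lambda(v_0)$. In the first case above, $\lambda((v-v_0)/\kappa)$ is then an integer greater than $-1$. Thus $\varphi(R)\subset R$.

Take $\kappa$ also so large that the exponents of $c$ are distinct modulo $\kappa(M\times\mathbb Z)$. Then $\varphi(c)=1$. Since $\varphi(h^\kappa h')=h\varphi(h')$, the composite
$$R\xrightarrow{\ h\,\mapsto\,ch^\kappa\ }N\xrightarrow{\ \varphi\ }R$$
is the identity. Both maps are $Y$-linear if we let $h\in Y$ act on $N$ as multiplication by $h^\kappa$. With this action $N$ is still free, because $Y$ is free over $\mathbb F_q[y_0^\kappa,\dots,y_d^\kappa]$. Hence $R$ is projective over $Y$.

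The graded surjection $Y^\rho\to R$ given by the $\beta_k$ therefore splits. It is bijective modulo $(y_0,\dots,y_d)$, so its kernel vanishes modulo that ideal. Being graded, the kernel is zero. Finally, $\dim R_m\sim\rho\,m^d/d!$, and (1) gives the value of $\rho$. ∎

## 3. Dwork's operator

Let $\mathcal O=\mathbb Z_p[\zeta_{q-1},\zeta_p]$ and $K=\mathcal O[1/p]$, with $\mathrm{ord}\,p=1$. Hats denote Teichmüller lifts. We use the following standard facts [Dw, §4].

- The Artin–Hasse series $\mathrm{AH}(t)=\exp\sum_{i\ge0}t^{p^i}/p^i$ lies in $1+t\mathbb Z_p[[t]]$.
- The series $\sum_{i\ge0}t^{p^i}/p^i$ has a zero $\gamma\in\mathbb Z_p[\zeta_p]$ with $\mathrm{ord}\,\gamma=1/(p-1)$. Thus $\mathcal O/\gamma=\mathbb F_q$.
- Put $\theta(t)=\mathrm{AH}(\gamma t)$. Then $\theta(1)$ is a primitive $p$-th root of unity, and $\prod_{i=0}^{k-1}\theta(\hat a^{p^i})=\theta(1)^{\mathrm{Tr}\,a}$ for $a\in\mathbb F_{p^k}$, the trace being taken to $\mathbb F_p$.

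After multiplying $f$ by an element of $\mathbb F_q^\times$, we may assume that $\Psi(a)=\theta(1)^{\mathrm{Tr}\,a}$.

Call a lattice $M$ *admissible* if $\mathbb Z^n/M$ has no torsion prime to $p$; equivalently, $M\supset M_J$. Fix an admissible $M$. Nondegeneracy is not needed in this section.

Let $\Gamma=M\cap\mathbb R_{\ge0}\Delta$. For $u\in\Gamma$, let $w(u)$ be the least integer $m\ge0$ with $u\in m\Delta$, and put $e_u=\gamma^{w(u)}x^u$. The function $w$ is subadditive and tends to infinity. Hence we have rings $B\subset B^+\subset\mathcal A$, with sums over $u\in\Gamma$ and coefficients $c_u\in\mathcal O$:
$$B=\Big\{\sum c_ue_u:c_u\to0\Big\},\qquad B^+=\Big\{\sum c_ue_u\Big\},\qquad\mathcal A=\Big\{\sum c_ux^u:c_u\to0\Big\}.$$
Give $B$ and $\mathcal A$ their own $\gamma$-adic topologies. Then $B^+$ is the closure of $B$ in $\mathcal A$. Write $B_K=B[1/p]$, a Banach space with unit ball $B$.

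Define $\psi$ on $\mathcal A$ by $\psi(\sum c_ux^u)=\sum_{u\in\Gamma}c_{pu}x^u$. It satisfies $\psi(h(x^p)h')=h\,\psi(h')$ and
$$\psi\Big(\sum c_ue_u\Big)=\sum\gamma^{w(pu)-w(u)}c_{pu}e_u.\tag{2}$$
We have $w(pu)\ge w(u)$ and $w(pu)>p(w(u)-1)$. So the exponents in (2) are nonnegative and tend to infinity. In particular, $\psi(B^+)\subset B$.

Since $\gamma x^j\in B$ for $j\in J$, each $F_i=\prod_{j\in J}\theta(\hat a_j^{p^i}x^j)$ is a unit of $B^+$. Define an endomorphism of $B$ by
$$\alpha=(\psi\circ F_{r-1})\circ\cdots\circ(\psi\circ F_0)=\psi^r\circ F,\qquad F=\prod_{i=0}^{r-1}F_i(x^{p^i}).$$

A family $(h_k)$ in $B$ is a *topological basis* if every element of $B$ is uniquely of the form $\sum c_kh_k$ with $c_k\in\mathcal O$ and $c_k\to0$. By successive approximation, any lift of an $\mathbb F_q$-basis of $B/\gamma B$ is a topological basis.

Let $m\ge1$. By (2), the image of $\alpha^m$ on each free $\mathcal O/\gamma^k$-module $B/\gamma^kB$ lies in a finitely generated submodule, so $\alpha^m$ has an ordinary trace there. Consequently the diagonal entries of $\alpha^m$ in any topological basis have a convergent sum $\mathrm{Tr}\,\alpha^m$, independent of the basis.

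**Lemma 2.**

(a) *$S_m(\mathbb T^n,f)=(q^m-1)^n\,\mathrm{Tr}\,\alpha^m$ for all $m\geq1$.*

(b) *$\alpha(B_K)$ is dense in $B_K$.*

*Proof.* (a) We have $\alpha^m=\psi^{rm}\circ F^{(m)}$, where
$$F^{(m)}=\prod_{i=0}^{m-1}F(x^{q^i})=\sum_{u\in\Gamma}\phi_ux^u.$$
In the basis $(e_u)$ this gives $\mathrm{Tr}\,\alpha^m=\sum_{u\in\Gamma}\phi_{(q^m-1)u}$.

For $x\in\mathbb T^n(\mathbb F_{q^m})$ we have $F^{(m)}(\hat x)=\Psi(\mathrm{Tr}_{\mathbb F_{q^m}/\mathbb F_q}f(x))$. Summing over $x$ gives
$$S_m(\mathbb T^n,f)=(q^m-1)^n\sum_{u\in\Gamma\cap(q^m-1)\mathbb Z^n}\phi_u.$$
Since $M$ is admissible and $p\nmid q^m-1$, the last index set is $(q^m-1)\Gamma$.

(b) It suffices to show that each continuous map $\psi\circ F_i$ has dense image. Fix $u\in\Gamma$, and let $h_k\in B$ be the truncations of the series $F_i^{-1}e_{pu}\in B^+$. The elements $F_ih_k$ lie in $B^+$ and tend to $e_{pu}$ in $\mathcal A$, hence coefficientwise. By (2), $\psi(F_ih_k)\to\psi(e_{pu})$ in $B$. The limit is a nonzero multiple of $e_u$, and the $e_u$ span a dense subspace of $B_K$. ∎

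Part (a) is [AS09, Theorem 2.5], since the operator there has the same matrix as $\alpha$ on the monomials $x^u$, $u\in\Gamma$.

## 4. The torus

Put $g(t)=\sum_{k\ge0}\varepsilon_k(\gamma t)^{p^k}$, where
$$\varepsilon_k=p^k\gamma^{-p^k}\sum_{i=0}^{k}\frac{\gamma^{p^i}}{p^i}=-\sum_{i\ge1}p^{-i}\gamma^{p^k(p^i-1)}.$$
The first expression gives $\varepsilon_0=1$ and
$$g(t)-p\,g(t^p)=\sum_{k\ge0}(\gamma t)^{p^k}=t\theta'(t)/\theta(t).\tag{3}$$
In the second expression, the $i$-th term has valuation at least $i(p^k-1)$. So $\mathrm{ord}\,\varepsilon_k\ge p^k-1$.

For $\ell\in M^*$ we may therefore define
$$G_\ell=\sum_{j\in J}\ell(j)\,g(\hat a_jx^j)\in B,\qquad D_\ell=E_\ell+G_\ell:B\to B.$$
The operators $D_\ell$ are additive in $\ell$. They commute, because $E_\ell G_{\ell'}=E_{\ell'}G_\ell$.

Telescoping (3) gives $E_\ell F=\big(G_\ell(x)-qG_\ell(x^q)\big)F$. Hence
$$F\,D_\ell h=E_\ell(Fh)+qG_\ell(x^q)Fh.$$
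Applying $\psi^r$ and using $\psi^rE_\ell=qE_\ell\psi^r$, we get
$$\alpha D_\ell=qD_\ell\alpha.\tag{4}$$
Thus $\alpha$ acts on $H=B_K/\sum_\ell D_\ell B_K$.

**Proposition 3.** *Let $f$ be nondegenerate relative to the admissible lattice $M$.*

(a) *$\dim H=d!\,\mathrm{vol}_M(\Delta)$, and $\alpha$ is invertible on $H$.*

(b) *$S_m(\mathbb T^n,f)=(-1)^n(1-q^m)^{n-d}\,\mathrm{Tr}(\alpha^m\mid H)$.*

(c) *If $\lambda_1,\dots,\lambda_d\in M^*$ are linearly independent over $\mathbb Q$, then each $D_{\lambda_k}$ is injective on $B_K/\sum_{i<k}D_{\lambda_i}B_K$.*

*Proof.* Choose any basis $\ell_1,\dots,\ell_d$ of $M^*$, write $D_i=D_{\ell_i}$, and use the notation of §2. The map $e_u\mapsto x^uz^{w(u)}$ is a ring isomorphism
$$B/\gamma B\cong R/zR.$$
Indeed, on either side the basis elements indexed by $u$ and $u'$ multiply to the one indexed by $u+u'$ if $w(u+u')=w(u)+w(u')$, and to zero otherwise.

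Under this isomorphism $D_i$ becomes $E_{\ell_i}+y_i$. The first term preserves degree, and the second raises it by one. Choose $b_k\in B$ lifting $\beta_k\bmod z$. For $\mu\in\mathbb N^d$, the element $D^\mu b_k=D_1^{\mu_1}\cdots D_d^{\mu_d}b_k$ reduces to
$$y_1^{\mu_1}\cdots y_d^{\mu_d}\beta_k+(\text{terms of lower degree}).$$
By Lemma 1 the leading terms form a homogeneous basis of $R/zR$, so these reductions also form a basis. Hence
$$\{D^\mu b_k:\mu\in\mathbb N^d,\ 1\le k\le\rho\}\ \text{ is a topological basis of }B.\tag{5}$$

(a) By (5), $\sum_iD_iB_K$ consists of the elements whose coefficients with $\mu=0$ vanish. So the $b_k$ form a basis of $H$, and the projection $B_K\to H$ is continuous. By Lemma 2(b), $\alpha(H)$ is dense in the finite-dimensional space $H$, hence equal to it.

(b) By (4), $\alpha^m(D^\mu b_k)=q^{m|\mu|}D^\mu\alpha^m(b_k)$. The diagonal entry of $\alpha^m$ at $D^\mu b_k$ is therefore $q^{m|\mu|}$ times the diagonal entry of $\alpha^m\mid H$ at $b_k$. Summing over $k$ and $\mu$ gives
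$$\mathrm{Tr}\,\alpha^m=(1-q^m)^{-d}\,\mathrm{Tr}(\alpha^m\mid H).$$
Now apply Lemma 2(a).

(c) Choose the basis of $M^*$ so that $\ell_1,\dots,\ell_k$ and $\lambda_1,\dots,\lambda_k$ have the same $\mathbb Q$-span for every $k$. By (5), the quotient in question is the space of expansions involving only indices with $\mu_1=\dots=\mu_{k-1}=0$. On this space, $D_{\lambda_k}$ is a nonzero multiple of the shift $\mu_k\mapsto\mu_k+1$. ∎

Parts (a) and (b) prove the theorem for $s=0$, with $Q(t)=\det(1-t\alpha\mid H)$.

## 5. Affine coordinates

Assume the hypotheses of the theorem. Put $M=M_J$ and $M_A=M\cap V_A$ for $A\subset I$.

**The faces.** The coordinates $u_i$, $i\in I$, are nonnegative on $\Delta$. So $\Delta_A$ is the face of $\Delta$ on which $u_i=0$ for all $i\in A$. The lattice $M_A$ is admissible for $f_A$.

Faces of $\Delta_A$ are faces of $\Delta$, and elements of $M^*$ restrict to elements of $M_A^*$. Hence $f_A$ is nondegenerate relative to $M_A$. Admissibility and the last assertion of Lemma 1 now give
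$$M_A=M_{J_A}.\tag{6}$$

Apply §§3–4 to $f_A$ and $M_A$ on $\mathbb T^{n-|A|}$. Denote the resulting spaces $B_K$ and $H$ by $W_A$ and $H_A$. The space $W_A$ consists of the series in $W_\emptyset$ supported on the exponents with $u_i=0$ for all $i\in A$.

For $i\in I\setminus A$, setting $x_i=0$ defines a restriction map $W_A\to W_{A\cup\{i\}}$. This substitution respects products and commutes with $\psi$ and $E_\ell$. It sends the series $F$ and $G_\ell$ of $f_A$ to those of $f_{A\cup\{i\}}$. So restriction commutes with $\alpha$ and with $D_\ell$ for $\ell\in M^*$, where $D_\ell$ acts on $W_A$ through $\ell|_{M_A}$.

**The operators.** For $i\in I$, let $\lambda_i\in M^*$ be the coordinate $u\mapsto u_i$. By convenience, $\lambda_i$ is nonzero on $V_{I\setminus\{i\}}$, where all the others vanish. So $\lambda_1,\dots,\lambda_s$ are independent. Comparing dimensions shows that $V_A$ is the common kernel in $V$ of the $\lambda_i$, $i\in A$.

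Extend these forms to a $\mathbb Q$-linearly independent family $\lambda_1,\dots,\lambda_d\in M^*$. The $\lambda_k$ with $k\in A$ vanish on $V_A$, and the others restrict to a basis of its dual. For $0\le k\le d$ put
$$W_A^k=W_A\Big/\sum_{i\le k}D_{\lambda_i}W_A,$$
so that $W_A^0=W_A$ and $W_A^d=H_A$. By Proposition 3(c),
$$D_{\lambda_k}\text{ is zero on }W_A^{k-1}\text{ if }k\in A,\text{ and injective on it if }k\notin A.\tag{7}$$

For $U\subset I$, let $\mathcal C(U,k)$ be the complex
$$W_\emptyset^k\longrightarrow\bigoplus_{A\subset U,\ |A|=1}W_A^k\longrightarrow\bigoplus_{A\subset U,\ |A|=2}W_A^k\longrightarrow\cdots,$$
starting in degree $0$. The map from the summand $A$ to the summand $A\cup\{i\}$ is restriction, with the usual sign $(-1)^{\#\{a\in A:\,a<i\}}$.

**Lemma 4.** *Every $\mathcal C(U,k)$ is exact in positive degrees.*

*Proof.* We use induction on $k$, for all $U$ at once.

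For $k=0$, sort the monomials $x^u$ by the set $Z=\{i\in U:u_i=0\}$. This splits $\mathcal C(U,0)$ into finitely many direct summands. The summand for $Z$ has one copy of a fixed vector space for each $A\subset Z$. It is the augmented cochain complex of the simplex with vertex set $Z$. So it is exact if $Z\ne\emptyset$, and it is concentrated in degree $0$ if $Z=\emptyset$.

For $k\ge1$, the operator $D_{\lambda_k}$ is an endomorphism of $\mathcal C(U,k-1)$ with cokernel $\mathcal C(U,k)$. By (7), its kernel is the sum of the terms with $k\in A$. Its image is therefore isomorphic to $\mathcal C(U\setminus\{k\},k-1)$, and we have an exact sequence
$$0\to\mathcal C(U\setminus\{k\},k-1)\to\mathcal C(U,k-1)\to\mathcal C(U,k)\to0.$$
The first two complexes are exact in positive degrees. By the long exact sequence, so is the third. ∎

**Proof of the theorem.** Let $H^\circ$ be the kernel of $H_\emptyset\to\bigoplus_{i\in I}H_{\{i\}}$. Lemma 4, with $U=I$ and $k=d$, gives an $\alpha$-equivariant exact sequence of finite-dimensional spaces
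$$0\to H^\circ\to H_\emptyset\to\bigoplus_{|A|=1}H_A\to\cdots\to H_I\to0.\tag{8}$$
By Proposition 3(a) and (6), $\dim H^\circ=\nu(f)$ and $\alpha$ is injective on $H^\circ$. Hence
$$Q(t)=\det(1-t\alpha\mid H^\circ)$$
is a polynomial of degree exactly $\nu(f)$.

Decompose $X$ into tori according to which affine coordinates vanish. By convenience, $(n-|A|)-\dim V_A=n-d$ for every $A$. Proposition 3(b) and (8) give
$$\begin{aligned}
S_m(X,f)&=\sum_{A\subset I}S_m(\mathbb T^{n-|A|},f_A)\\
&=(-1)^n(1-q^m)^{n-d}\sum_{A\subset I}(-1)^{|A|}\,\mathrm{Tr}(\alpha^m\mid H_A)\\
&=(-1)^n(1-q^m)^{n-d}\,\mathrm{Tr}(\alpha^m\mid H^\circ).
\end{aligned}$$
Finally, $\log Q(t)=-\sum_m\mathrm{Tr}(\alpha^m\mid H^\circ)\,t^m/m$, and $\delta$ multiplies the coefficient of $t^m$ in the logarithm by $1-q^m$. Therefore
$$L(X,f;t)^{(-1)^{n-1}}=Q(t)^{\delta^{n-d}}.\qquad∎$$

**Remark.** Sequence (8) also gives the product formula $Q(t)=\prod_A\det(1-t\alpha\mid H_A)^{(-1)^{|A|}}$ of [AS09, (4.22)]. The corollaries on archimedean absolute values in [AS09] combine the theorem and this formula with known results on weights, such as those of [DL]. Those deductions apply unchanged. We do not reprove the results on weights or the separate Newton polygon estimate [AS09, Theorem 4.14].
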